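\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\arabic*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gmax}{g_{\max}}
\newcommand{\gmin}{g_{\min}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1:}}

\begin{document}
\title{Distribution of mass on all time scales in a free boundary problem for cell polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the small mass limit of a mass-conserving parabolic obstacle problem that models the response of a cell to an external signal. Niethammer, R\"oger and Vel\'azquez characterized the limit distribution of mass for a reduced system without membrane diffusion, assuming that the support shrinks to a null set. We remove this assumption, give an explicit profile with an error bound in $L^1$, and extend the result to the full system. For isolated, asymptotically homogeneous maxima of the signal we determine the distribution on every time scale. If the maxima are nondegenerate and the mass is $m$, the profile of the reduced system describes the solution for $m\ll t\ll m^{1/3}$ and no longer. At times of order $m^{1/3}$ a gradient flow redistributes the mass. The weights that it selects also govern the response to moving signals.
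\end{abstract}

\section{Introduction}

A cell is polarized when certain proteins are distributed unevenly over its membrane. This gives the cell a front and a back. The trigger is often a weak chemical gradient, which the cell has to amplify into a sharply localized response; see \cite{RaEd17} for a survey. Mathematical descriptions include wave-pinning mechanisms \cite{MoJE08} and bulk--surface systems that couple reactions on the membrane to diffusion in the cytosol \cite{RaRo14}. For fast reactions some of these systems reduce to free boundary problems. We are concerned with the one derived in \cite{NRV20,LNRV21}.

Let $\Omega\subset\R^3$ be a bounded domain with smooth connected boundary $\Gamma$. The signal is a nonconstant continuous function $g\colon\Gamma\to(0,1)$ with $\nabla g\in L^2(\Gamma)$. We allow it to depend on time in Section~\ref{Ss.moving}. Its extreme values are $\gmin,\gmax$, and
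\[
K:=\{g=\gmax\}.
\]
The density $u$ of active protein, the density $w$ of inactive protein and a multiplier $\xi$ satisfy
\begin{align}
\partial_tu-\nu\Delta u&=gw-(1-g)\xi&&\text{on }\Gamma\times(0,\infty),\label{eq:1}\\
u\ge0,\qquad u\xi&=u,\qquad0\le\xi\le1&&\text{a.e.\ on }\Gamma\times(0,\infty),\label{eq:2}\\
\Delta w=0\text{ in }\Omega,\qquad-D\partial_nw&=gw-(1-g)\xi&&\text{on }\Gamma\times(0,\infty),\label{eq:3}
\end{align}
with a nonnegative initial datum $u_0\in C^0(\Gamma)\cap H^1(\Gamma)$. Here $0<D\le\infty$. For $D=\infty$, condition \eqref{eq:3} means that $w$ is constant in space and that the right-hand side of \eqref{eq:1} has mean zero. The mass $m=\int_\Gamma u>0$ is conserved. The model itself, which we call the \emph{full system}, has $\nu=1$. For $\nu=0$ we speak of the \emph{slow system} and write $q$ instead of $u$.

The full system is well posed and has a unique, globally attracting steady state $U_m$ of each mass \cite{NRV20,LNRV21}. For $D=\infty$, the shape of $U_m$ as $m\to0$ was determined by Flores Sep\'ulveda, Niethammer and Vel\'azquez \cite{FNV26} near homogeneous maxima and in some degenerate cases.

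The time-dependent problem was taken up by Niethammer, R\"oger and Vel\'azquez \cite{NRV26}. They show that the weak limits of $u/m$ are carried by the maxima of the signal, and that $u(\cdot,mt)/m$ converges to the unique solution of the slow system. Their main result \cite[Theorems 3.6 and 3.12]{NRV26} assumes that the sets $\{q(t)>0\}$ shrink to a null set. It states that every weak limit of $q(t_k)$, $t_k\to\infty$, is a limit of normalized functions $(g-\theta_k)_+$ for some levels $\theta_k\to\gmax$. At nondegenerate maxima $x_j$ this gives weights proportional to $|\det D^2g(x_j)|^{-1/2}$. The result concerns an iterated limit, first $m\to0$ and then $t/m\to\infty$. It does not say at which times the full system has this distribution, or what replaces it later.

\medskip
We answer these questions here, for all $D\in(0,\infty]$. For $m,t>0$ define the level $\theta\in(0,\gmax)$, the profile $Q_t$ and its positivity set $A_t$ by
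\begin{equation}\label{eq:Q}
\int_\Gamma(g-\theta)_+=\frac{\theta m}{t},\qquad Q_t:=t\Big(\frac g\theta-1\Big)_+=m\,\frac{(g-\theta)_+}{\int_\Gamma(g-\theta)_+},\qquad A_t:=\{g>\theta\}.
\end{equation}
As $t/m\to\infty$, the level increases continuously to $\gmax$ and $A_t$ decreases to $K$.

In Section~\ref{S.small} we first prove that the slow system always satisfies
\[
\|q(t)-Q_t\|_{L^1}\le C\|u_0\|_{L^2}|A_t|^{1/2},
\]
and we compute the limit of $q(t)$ when $K$ has positive area (Theorem~\ref{T.slow}). We then obtain the same estimate for the full system, with one additional error term (Theorem~\ref{T.window}). Section~\ref{S.original} treats times of order one. There the solution either relaxes exponentially fast to $U_m$ or follows a linear diffusion equation on $K$, depending on whether $K$ carries a nonzero $H^1$ function.

Our main result is Theorem~\ref{T.main} in Section~\ref{S.rescaled}. It concerns finitely many asymptotically homogeneous maxima, the flattest of degree $\gamma>0$, and covers all times $t\gg m$. The approximation $u(t)\approx Q_t$ holds if and only if $t\ll m^{2/(\gamma+4)}$. At this threshold the rescaled solution follows a gradient flow in the plane, and beyond it the solution is close to the minimizer of the same energy. Theorem~\ref{T.moving} gives the profile for moving signals with nondegenerate maxima at every positive time, including times at which one maximum overtakes another.

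In Section~\ref{S.examples} we compute the weights. In general the limits $m\to0$ and $t/m\to\infty$ do not commute, and we give an example in which the two limit measures are mutually singular. Lorenzi and Pouchol \cite{LoPo20} found a similar dependence on small diffusion in selection--mutation models.

Two restrictions remain. The exponential relaxation is proved for $g\in W^{1,p}$ with some $p>2$. For maxima that are not isolated and asymptotically homogeneous, we do not describe the transition between the regimes of Sections~\ref{S.small} and~\ref{S.original}.

\section{A variational inequality for the density}\label{S.vi}

We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, $\la\cdot,\cdot\ra$ for the $L^2$ product, and $\bar v$ for the mean of $v$ over $\Gamma$. Unless indicated otherwise, constants $c,C>0$ depend only on $\Omega$, $D$ and $g$. We put $1/\infty=0$ and
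\[
h:=1-\frac g{\gmax},\qquad\phi:=w-\frac{1-\gmax}{\gmax},\qquad f:=\partial_tu-\nu\Delta u,\qquad\eta:=(1-g)(1-\xi).
\]
Solutions are continuous in time with values in $L^2$. For $\nu=1$ they lie in $L^2_\loc([0,\infty);H^1)$, and in $W^{2,1}_p$, $p<\infty$, away from $t=0$ \cite{LNRV21}. For $\nu=0$ the derivative $\partial_tu$ is bounded. In both cases $f=0$ a.e.\ on $\{u=0\}$, so that
\begin{equation}\label{eq:f}
f=g(1+w)-1+\eta=g\phi-h+\eta=(g\phi-h)\chi_{\{u>0\}},\qquad\eta\ge0,\qquad\eta u=0.
\end{equation}
The maximum principle for the Robin problem $D\partial_n\phi+\chi_{\{u>0\}}g\phi=\chi_{\{u>0\}}h$ gives $0\le\phi\le\max(h/g)$; cf.\ \cite[Lemma 2.2]{NRV26}. In particular $w$ and $f$ are bounded.

Let $Nv$ be the trace, normalized to mean zero, of the harmonic function with normal derivative $v-\bar v$. Then \eqref{eq:3} reads
\begin{equation}\label{eq:w}
w=\bar w-D^{-1}Nf.
\end{equation}
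The operator $N$ is self-adjoint and nonnegative, and it is a pseudodifferential operator of order $-1$ \cite[Section 7.11]{Tay}. Hence it preserves smoothness, is bounded from $L^2$ to $H^1$, and has a kernel bounded by $C|x-y|^{-1}$. The kernel bound gives, for measurable $B\subset\Gamma$,
\begin{equation}\label{eq:N}
\int_B|Nv|\le C|B|^{1/2}\|v\|_1,\qquad\|Nv\|_\infty\le C\|v\|_1^{1/2}\|v\|_\infty^{1/2},\qquad\|Nv\|\le C\|v\|_{4/3}.
\end{equation}
We also use Nash's inequality \cite{Nash}
\begin{equation}\label{eq:Nash}
\|v\|^2\le C\|v\|_1\|\nabla v\|,
\end{equation}
which holds on $\R^2$, and on $\Gamma$ if $\bar v=0$. Its constant is invariant under dilations.

For a continuous weight $a$ with $\gmin\le a\le\gmax$ let
\[
M_a:=a^{-1}+D^{-1}N,\qquad\|v\|_a^2:=\la M_av,v\ra,\qquad\calC_m:=\Big\{z\in L^2(\Gamma):z\ge0,\ \int_\Gamma z=m\Big\}.
\]
The norms $\|\cdot\|_a$ are equivalent to $\|\cdot\|$, uniformly in $a$. The following observation lets us treat the problem by Hilbert space methods.

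\begin{lemma}[Variational inequality]\label{L.vi}
Let $F_a:=a^{-1}\big(1+(a-g)(1+w)\big)$. For almost all $t$,
\begin{equation}\label{eq:id}
M_af+F_a=1+\bar w+\eta/a,
\end{equation}
and therefore
\begin{equation}\label{eq:vi}
\la M_af+F_a,u-z\ra\le0\qquad\text{for all }z\in\calC_m.
\end{equation}
\end{lemma}

\begin{proof}
The first identity in \eqref{eq:f} says that $f/a+F_a=1+w+\eta/a$. Adding $D^{-1}Nf=\bar w-w$ gives \eqref{eq:id}. Inequality \eqref{eq:vi} follows since $\int_\Gamma(u-z)=0$ and $\eta(u-z)\le0$.
\end{proof}

The choice $a=g$ gives $F_a=1/g$, which does not depend on the solution. The choice $a=\gmax$ requires no regularity of $g$. With $M:=1+\gmax D^{-1}N$ it turns \eqref{eq:id} into
\begin{equation}\label{eq:id2}
Mf+h(1+\gmax\phi)=\gmax\bar\phi+\eta.
\end{equation}
Since $\phi\ge0$ and $N\colon L^2\to H^1$ is bounded, we obtain for $\nu=1$, $z\in\calC_m\cap H^1$ and $v=u-z$ that
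\begin{equation}\label{eq:vi2}
\la M\partial_tu,v\ra+\int_\Gamma\nabla u\cdot\nabla v+\int_\Gamma hv\le\|\phi\|_\infty\int_\Gamma hz+C\|\nabla u\|\|v\|.
\end{equation}

The next property is due to \cite[Theorems 3.1 and 4.1]{LNRV21}. We include a short proof that covers both values of $\nu$.

\begin{lemma}[Comparison]\label{L.comp}
For two solutions $u_1,u_2$, possibly of different masses, $\int_\Gamma(u_1-u_2)_+$ is nonincreasing in time.
\end{lemma}

\begin{proof}
Let $v=u_1-u_2$ and $\psi=(1-g)(\xi_1-\xi_2)$. Then $\partial_tv-\nu\Delta v=\mathcal R\psi-\psi$. Here $\mathcal R\psi=gz$, where $z$ is harmonic with $D\partial_nz+gz=\psi$; for $D=\infty$, $z=\int\psi/\int g$. The map $\mathcal R$ preserves nonnegativity and integrals.

We have $\psi\ge0$ on $\{v>0\}$ and $\psi\le0$ on $\{v<0\}$. Thus $B=\{v>0\}\cup\{v=0,\psi>0\}$ satisfies $\int_B\psi=\int_\Gamma\psi_+$. Since $\partial_tv$ and $\nu\Delta v$ vanish a.e.\ on $\{v=0\}$ and $\nu\int_{\{v>0\}}\Delta v\le0$,
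\[
\frac d{dt}\int_\Gamma v_+\le\int_B(\mathcal R\psi-\psi)\le\int_\Gamma\mathcal R\psi_+-\int_\Gamma\psi_+=0.\qedhere
\]
\end{proof}

We also need a version of \cite[Proposition 2.4]{NRV26} on short time intervals.

\begin{lemma}\label{L.phi}
Consider solutions with masses $m_k\to0$, and time intervals $I_k$ with $|I_k|\to0$ and $|I_k|/m_k\to\infty$. Then $|I_k|^{-1}\int_{I_k}\|\phi_k\|_\infty\,dt\to0$.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose a smooth $\zeta\ge0$ with $\int_\Gamma\zeta=1$ and support in $\{h<\eps\}$. By \eqref{eq:f} we have $\gmin\phi\le h+f$. Testing with $\zeta$ and using \eqref{eq:w} yields
\[
\gmin\bar\phi\le\eps+\la f,\zeta+\gmin D^{-1}N\zeta\ra.
\]
We insert $f=\partial_tu-\nu\Delta u$ and integrate by parts. This bounds the integral of the last term over $I_k$ by $C_\zeta m_k$. Hence the average of $\bar\phi_k$ over $I_k$ tends to zero.

Next, $\|f\|_1=2\int_\Gamma f_+\le C\bar\phi$ by \eqref{eq:f}. So \eqref{eq:w} and \eqref{eq:N} give $\|\phi\|_\infty\le C\bar\phi^{1/2}$, and Jensen's inequality completes the proof.
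\end{proof}

This section remains valid for a continuous time-dependent signal, with $\gmax$ and $h$ depending on $t$. In Lemma~\ref{L.phi} the intervals should then shrink to a fixed time.

\section{Distribution of mass for small times}\label{S.small}

\subsection{The slow system}

The following formula appears in \cite[Corollaries 3.3 and 3.9]{NRV26}. We derive it from the scaling argument of B\'enilan and Crandall \cite{BeCr81}; see also \cite{HaMa19}.

\begin{proposition}[Representation formula]\label{P.rep}
A solution of the slow system satisfies $\int_0^t\eta\,ds=0$ a.e.\ on $\{q(t)>0\}$, and
\begin{equation}\label{eq:rep}
q(t)=(u_0+g\Psi-t)_+,\qquad\Psi:=\int_0^t(1+w)\,ds=\bar\Psi-D^{-1}N\big(q(t)-u_0\big).
\end{equation}
\end{proposition}

\begin{proof}
For $\mu>1$ the function $\mu q(\cdot,t/\mu)$ solves the slow system with datum $\mu u_0\ge u_0$. By Lemma~\ref{L.comp}, $q(t)/t$ is nonincreasing. So $q(x,t)>0$ implies $q(x,s)>0$, and hence $\eta(x,s)=0$, for a.e.\ $s\in(0,t)$. Now integrate \eqref{eq:f} and \eqref{eq:w} in time.
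\end{proof}

If $|K|>0$ we define
\[
\Pi u_0:=\chi_K(u_0+\gmax\Phi),\qquad\Delta\Phi=0\text{ in }\Omega,\qquad D\partial_n\Phi+\gmax\chi_K\Phi=\chi_{\Gamma\setminus K}u_0\text{ on }\Gamma.
\]
For $D=\infty$ this means $\gmax\Phi=|K|^{-1}\int_{\Gamma\setminus K}u_0$. The map $\Pi$ is linear and bounded on $L^2(\Gamma)$.

\begin{theorem}[Distribution of mass in the slow system]\label{T.slow}
\leavevmode
\begin{enumerate}
\item For all $t>0$,
\begin{equation}\label{eq:slow}
\|q(t)-Q_t\|_1\le C\|u_0\|\,|A_t|^{1/2}.
\end{equation}
In particular, if $|K|=0$, the weak limit points of $q(t)/m$ as $t\to\infty$ are exactly those of $(g-\theta)_+/\int_\Gamma(g-\theta)_+$ as $\theta\uparrow\gmax$.
\item If $|K|>0$, then $q(t)\to\Pi u_0$ in $L^2(\Gamma)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\psi=u_0-D^{-1}gN(q(t)-u_0)$ and $\delta=t/\theta-\bar\Psi$. Then
\[
q(t)=(\psi+\bar\Psi g-t)_+,\qquad Q_t=(\delta g+\bar\Psi g-t)_+.
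\]
By \eqref{eq:N} and $\|q(t)-u_0\|_1\le2m\le C\|u_0\|$, there is $\Lambda=C\|u_0\|$ such that $\int_B|\psi|\le\Lambda|B|^{1/2}$ for every $B$. Since the masses agree,
\[
\tfrac12\|q(t)-Q_t\|_1=\int_\Gamma(Q_t-q(t))_+=\int_\Gamma(q(t)-Q_t)_+.
\]
If $\delta\le\Lambda|A_t|^{-1/2}$, the first integral is at most $\int_{A_t}(\delta g-\psi)_+\le2\Lambda|A_t|^{1/2}$. Otherwise the second is at most
\[
\int_\Gamma(\psi-\delta g)_+\le\sup_B\big(\Lambda|B|^{1/2}-\delta\gmin|B|\big)\le\frac{\Lambda^2}{4\delta\gmin}\le\frac{\Lambda|A_t|^{1/2}}{4\gmin}.
\]
This proves \eqref{eq:slow}. The last assertion follows because $|A_t|\to|K|$ and $t\mapsto\theta$ is an increasing bijection onto $(0,\gmax)$.

(2) Integrate \eqref{eq:id} with $a=g$ in time. By Proposition~\ref{P.rep}, the function $M_g(q(t)-u_0)+th/g$ is a constant plus a nonnegative function that vanishes on $\{q(t)>0\}$. Thus $q(t)$ minimizes
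\[
\tfrac12\|z-u_0\|_g^2+t\int_\Gamma zh/g\qquad\text{over }z\in\calC_m.
\]
The maximum principle gives $\Phi\ge0$. Moreover $\Pi u_0-u_0$ has mean zero, and it equals $-D\partial_n\Phi$ if $D<\infty$. Hence $\Pi u_0\in\calC_m$ and $M_g(\Pi u_0-u_0)=\bar\Phi$ on $K$. So $\Pi u_0$ is the unique point closest to $u_0$, in the norm $\|\cdot\|_g$, among the elements of $\calC_m$ that vanish outside $K$.

Comparing $q(t)$ with $\Pi u_0$ gives $\|q(t)-u_0\|_g\le\|\Pi u_0-u_0\|_g$ and $\int_\Gamma hq(t)\to0$. Therefore every weak limit point of $q(t)$ equals $\Pi u_0$, and the norms $\|q(t)-u_0\|_g$ converge. The convergence is thus strong.
\end{proof}

\begin{remark}
In case (2) the decreasing sets $\{q(t)>0\}$ contain $\{\Pi u_0>0\}$ up to null sets. The hypothesis of \cite[Theorems 3.6 and 3.12]{NRV26} therefore implies $|K|=0$, and case (1) contains the characterization of limit measures given there.
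\end{remark}

\subsection{The full system}

Let $\omega$ be the modulus of continuity of $g$ with respect to the geodesic distance $d$. It is subadditive and $g$ is nonconstant, so $\omega(\ell)\ge c\ell$ for $\ell\le1$. We put
\[
e(t):=t\,\omega(\sqrt t).
\]
If $g\in C^{1,1}(\Gamma)$, one may take $e(t):=t\sqrt m$ instead.

\begin{theorem}[Distribution of mass in the full system]\label{T.window}
Let $u$ solve the full system, and let $q$ solve the slow system with a datum $q_0$ of the same mass. For $0<t\le1$,
\begin{align}
\|u(t)-q(t)\|&\le C\big(\|u_0-q_0\|+\sqrt t\,\|q_0\|_{H^1}+e(t)\big),\label{eq:uq}\\
\|u(t)-Q_t\|_1&\le C|A_t|^{1/2}\big(\|u_0\|+e(t)\big).\label{eq:uQ}
\end{align}
\end{theorem}

\begin{proof}
We prove the estimates at a fixed time $T\le1$.

\step1 Put $\omega_T=\omega(\sqrt T)$, $L=\omega_T/\sqrt T$ and $a(x)=\min_y\big(g(y)+Ld(x,y)\big)$. Then $a$ is $L$-Lipschitz, $\gmin\le a\le g\le a+\omega_T$, and $c\le L\le T^{-1/2}$.

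Let $\tilde q$ solve the slow system with signal $a$ and datum $q_0$, and let $v=u-\tilde q$. We apply \eqref{eq:vi} with weight $a$ to both $u$ and $\tilde q$, testing each with the other. For $\tilde q$ we have $F_a=1/a$, and for $u$ we have $|F_a-1/a|\le C\omega_T$. Hence
\[
\frac12\frac d{dt}\|v\|_a^2+\int_\Gamma\nabla u\cdot\nabla M_av\le C\omega_T\|v\|.
\]
The integral is at least
\[
\frac12\int_\Gamma\frac{|\nabla u|^2-|\nabla\tilde q|^2}a-CL\|\nabla u\|\|v\|\ge-C\|\nabla\tilde q\|^2-CL^2\|v\|^2.
\]
Since $L^2T\le1$, Gronwall's lemma gives
\begin{equation}\label{eq:gron}
\|v(T)\|^2\le C\Big(\|u_0-q_0\|^2+\int_0^T\|\nabla\tilde q\|^2\,dt+T^2\omega_T^2\Big).
\end{equation}
The same computation for $q$ has no gradient term and yields $\|q(T)-\tilde q(T)\|\le CT\omega_T$.

\step2 By \eqref{eq:rep}, $\tilde q=(q_0+a\Psi-t)_+$ with $|\Psi|\le Ct$ and $\|\nabla\Psi\|\le C\|\tilde q-q_0\|\le Ct$. Thus $\|\nabla\tilde q\|\le\|\nabla q_0\|+CLt$. Inserting this in \eqref{eq:gron} proves \eqref{eq:uq} for the first choice of $e$.

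\step3 If $g\in C^{1,1}$, we take $a=g$ and $\tilde q=q$. Then \eqref{eq:gron} holds without its last term. By \eqref{eq:rep} and an integration by parts,
\[
\|\nabla q\|^2=\int_\Gamma\nabla q\cdot(\nabla q_0+g\nabla\Psi)-\int_\Gamma q\,(\Psi\Delta g+\nabla\Psi\cdot\nabla g).
\]
Here $|\Psi|\le Ct$ and
\[
\|\nabla\Psi\|^2\le C\|q-q_0\|^2\le C\|q-q_0\|_\infty\|q-q_0\|_1\le Ctm.
\]
It follows that $\|\nabla q\|^2\le C(\|q_0\|_{H^1}^2+tm)$, which gives \eqref{eq:uq} for the second choice of $e$.

\step4 Take the constant datum $q_0=m/|\Gamma|$, for which $\|q_0\|_{H^1}\le\|u_0\|$. Then
\[
\tfrac12\|u(T)-Q_T\|_1=\int_{A_T}(Q_T-u(T))_+\le\|Q_T-q(T)\|_1+|A_T|^{1/2}\|q(T)-u(T)\|.
\]
So \eqref{eq:uQ} follows from \eqref{eq:slow} and \eqref{eq:uq}.
\end{proof}

\begin{corollary}\label{C.window}
Let $m\to0$, $t/m\to\infty$ and $\|u_0\|=O(m)$.
\begin{enumerate}
\item If $|K|=0$ and $e(t)=O(m)$, then $\|u(t)-Q_t\|_1=o(m)$.
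\item If $|K|=0$, any two such solutions of the same mass satisfy $\|u_1(t)-u_2(t)\|_1=o(m)$, with no upper restriction on $t$.
\item If $|K|>0$, $e(t)=o(m)$ and $u_0/m\to v_0$ in $L^2$, then $u(t)/m\to\Pi v_0$ in $L^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions on $e$ force $t\to0$, so (1) follows from \eqref{eq:uQ}. For (2), define $t_m$ by $t_m\omega(\sqrt{t_m})=m$. Then $t_m/m\to\infty$. Apply (1) at time $\min(t,t_m)$ and then Lemma~\ref{L.comp}.

For (3), use \eqref{eq:uq} with $q_0=m\tilde v_0$, where $\tilde v_0\in\calC_1$ is smooth and close to $v_0$. The function $q(mt)/m$ does not depend on $m$. So Theorem~\ref{T.slow}(2) and the continuity of $\Pi$ give the claim.
\end{proof}

The condition $e(t)=O(m)$ holds up to times of order $m^{2/3}$ for every Lipschitz signal, and up to times of order $m^{1/2}$ for every $C^{1,1}$ signal.

\section{The zero mass limit on the original time scale}\label{S.original}

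From now on $\nu=1$. The behavior at times of order one depends on the space
\[
H_K:=\{v\in H^1(\Gamma):v=0\text{ a.e.\ outside }K\},
\]
which is trivial if $|K|=0$. We measure the size of the support of the steady state by
\[
T_m:=\sup\big\{\|v\|_1/\|\nabla v\|:\ 0\ne v\in H^1(\Gamma),\ v=0\text{ a.e.\ on }\{U_m=0\}\big\}.
\]

\begin{theorem}[Relaxation]\label{T.relax}
Assume $H_K=\{0\}$ and $g\in W^{1,p}(\Gamma)$ for some $p>2$. Then $T_m\to0$ as $m\to0$. For small $m$, every solution of mass $m$ satisfies
\[
\|u(t)-U_m\|_1\le Cm\,e^{-ct/T_m}\qquad\text{for all }t\ge0.
\]
\end{theorem}

\begin{proof}
\step1 Lemma~\ref{L.phi}, applied to $U_m$ on intervals of length $\sqrt m$, gives $\|\phi\|_\infty\to0$. By \eqref{eq:f},
\[
\int_{\{U_m>0\}}h=\int_{\{U_m>0\}}g\phi\to0,\qquad\text{so that}\qquad|\{U_m>0\}\setminus K|\to0.
\]
If $T_m$ did not tend to zero, there would be functions $v_m$ vanishing on $\{U_m=0\}$ with $\|v_m\|_1=1$ and $\|\nabla v_m\|\le C$. By Rellich's theorem a subsequence would converge to a nonzero element of $H_K$.

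\step2 Let $v=u-U_m$ and $y=\|v\|_g^2$. By \eqref{eq:vi} with $a=g$ we have $\frac12y'+\int_\Gamma\nabla v\cdot\nabla M_gv\le0$. The term containing $\nabla g$ is bounded by
\[
C\|\nabla v\|\|v\|_{2p/(p-2)}\le\tfrac14\|\nabla v\|^2+C\|v\|^2.
\]
Hence $y'+\|\nabla v\|^2\le Cy$. The negative part $v_-$ vanishes on $\{U_m=0\}$, so
\begin{equation}\label{eq:tors}
\|v\|_1=2\|v_-\|_1\le2\min\{T_m\|\nabla v\|,m\}.
\end{equation}
By \eqref{eq:Nash}, $y\le C\min\{T_m\|\nabla v\|^2,m\|\nabla v\|\}$. For small $m$ we can therefore absorb $Cy$ and find
\[
y'\le-\tfrac12\|\nabla v\|^2\le-c\max\{y/T_m,\ y^2/m^2\}.
\]
This gives $y(T_m)\le Cm^2/T_m$, and then $y(t)\le Cm^2T_m^{-1}e^{-ct/T_m}$ for $t\ge T_m$. Finally, by Lemma~\ref{L.comp} and \eqref{eq:tors},
\[
T_m\|v(t+T_m)\|_1^2\le4T_m^2\int_t^{t+T_m}\|\nabla v\|^2\,ds\le8T_m^2\,y(t).
\]
This proves the estimate for times larger than $2T_m$. For smaller times it follows from $\|v\|_1\le2m$.
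\end{proof}

\begin{theorem}[Flat maxima]\label{T.flat}
Assume $H_K\ne\{0\}$ and let $Y=\{z\in H_K:\bar z=0\}$. Let $m\to0$ and $u_0/m\rightharpoonup v_0$ in $L^2$. Then $u(t)/m\to v(t)$ in $L^2$ for every $t>0$. Here $v\in L^2_\loc([0,\infty);H_K)$ is the unique function of mass one with
\begin{equation}\label{eq:lin}
\la Mv(t),z\ra+\int_0^t\!\!\int_\Gamma\nabla v\cdot\nabla Mz\,ds=\la Mv_0,z\ra\qquad\text{for all }z\in Y.
\end{equation}
\end{theorem}

\begin{proof}
Fix $z_0\in H_K\cap\calC_1$ and write $\|\cdot\|_*^2=\la M\cdot,\cdot\ra$. Equation \eqref{eq:lin} is a linear parabolic problem for $x=v-z_0\in Y$, and its bilinear form satisfies G\r{a}rding's inequality. By Lions' theorem \cite[Chapter 3]{LiMa} it has a unique solution, which is continuous with values in the $L^2$ closure $\overline Y$.

Put $x_m=u/m-z_0$. Since $hz_0=0$, inequality \eqref{eq:vi2} with $z=mz_0$ gives
\begin{equation}\label{eq:flat}
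\frac d{dt}\|x_m\|_*^2+c\|\nabla x_m\|^2+m^{-2}\int_\Gamma hu\le C_{z_0}(1+\|x_m\|_*^2).
\end{equation}
So $x_m$ is locally bounded in $L^\infty(L^2)\cap L^2(H^1)$, and its weak limits take values in $Y$.

By \eqref{eq:f} we have $0\le\eta=(h-g\phi)\chi_{\{u=0\}}$. Since $\phi\ge0$, this forces $\eta=0$ on $K$. Thus \eqref{eq:id2} shows that $u/m$ satisfies \eqref{eq:lin} with datum $u_0/m$. Consequently $\la Mx_m,z\ra\to\la Mx,z\ra$ locally uniformly in time, for every $z\in\overline Y$.

Now let $0<\eps<t$. By \eqref{eq:flat} there are times $t_m\in(t-\eps,t)$ at which $\|\nabla x_m\|^2+m^{-2}\int_\Gamma hu$ stays bounded. Along a subsequence, $t_m\to t'$ and $x_m(t_m)$ converges in $L^2$ to an element of $Y$, which must be $x(t')$. Using \eqref{eq:flat} on $(t_m,t)$ and letting $\eps\to0$, we find $\limsup\|x_m(t)\|_*\le\|x(t)\|_*$. Since $\la Mx_m(t),x(t)\ra\to\|x(t)\|_*^2$, the claim follows.
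\end{proof}

If $D=\infty$ and $K$ is the closure of a smooth domain, \eqref{eq:lin} is the Dirichlet heat equation in which the mass lost at the boundary is returned uniformly. Such diffusions are studied in \cite{BePi07}.

\section{Rescaled systems near isolated maxima}\label{S.rescaled}

As in \cite[Section 4]{NRV26}, we now assume that $K=\{x_1,\dots,x_n\}$ and that, in normal coordinates at $x_j$,
\begin{equation}\label{eq:H}
h(y)=P_j(y)+o(|y|^{\gamma_j}).
\end{equation}
Here $P_j$ is continuous, positive away from $0$, and positively homogeneous of degree $\gamma_j>0$. Let
\[
\gamma=\max_j\gamma_j,\qquad J=\{j:\gamma_j=\gamma\},\qquad X=\R^2\times J,\qquad X_R=B_R\times J,\qquad P(y,j)=P_j(y).
\]
We may assume that the charts preserve area. Indeed, if $\mathcal J$ is the area element, replace $y_1$ by $\int_0^{y_1}\mathcal J(s,y_2)\,ds$. The differential of this change at $0$ is the identity, so \eqref{eq:H} is unaffected.

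\subsection{The limit problem}

Let $\kappa\ge0$, and let $b=(b_j(s))_{j\in J}$ be nonnegative and Lipschitz in $s\in\R$. Only moving signals will require $b\ne0$. On $\calC=\{V\in L^2(X):V\ge0,\ \int_XV=1\}$ we define
\[
E_s(V):=\int_X\frac\kappa2|\nabla V|^2+(P+b(s))V,
\]
and we set $E_s=\infty$ elsewhere. This functional is convex. It is lower semicontinuous on $L^2(X)$, because $\int_{X\setminus X_R}V\le CR^{-\gamma}E_s(V)$ prevents loss of mass.

A \emph{strong solution} on an open interval $I$ is a function $V\in H^1_\loc(I;L^2(X))$ such that $E_s(V(s))$ is locally bounded and, for a.e.\ $s$,
\begin{equation}\label{eq:evi}
\la\partial_sV,Z-V\ra+E_s(Z)-E_s(V)\ge0\qquad\text{for all }Z\in\calC.
\end{equation}
Formally this is the obstacle problem $\partial_sV-\kappa\Delta V=(\lambda(s)-P-b)\chi_{\{V>0\}}$. The copies of the plane are coupled only through the multiplier $\lambda$.

\begin{lemma}[Limit profiles]\label{L.limit}
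\leavevmode
\begin{enumerate}
\item Let $\kappa=0$ and $b=0$. Then $V^0(s):=(\lambda(s)-sP)_+$, normalized to mass one, is a strong solution on $(0,\infty)$ and tends to $0$ in $L^2$ as $s\to0$.
\item Let $\kappa=1$ and $b=0$. The energy has a unique minimizer $V_\infty$. There is a unique strong solution $V_*$ on $(0,\infty)$ that tends to $0$ in $L^2$ as $s\to0$. It satisfies $V_*(s)\ne V^0(s)$ for every $s>0$.
\item Let $\kappa=1$. There is a unique strong solution $W$ on $\R$. If $b=0$, then $W\equiv V_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By homogeneity, $\lambda(s)$ is a multiple of $s^{2/(\gamma+2)}$. Hence $\|V^0\|^2\le\lambda\to0$ as $s\to0$, and $P\ge\lambda/s\ge\lambda'$ on $\{V^0=0\}$. The left-hand side of \eqref{eq:evi} equals $\int_{\{V^0=0\}}(P-\lambda')Z$, which is nonnegative.

(2) The minimizer exists by \eqref{eq:Nash} and the direct method, and it is unique by strict convexity. Dilating a smooth element of $\calC$ shows that $0$ lies in the $L^2$ closure of the domain of $E$. By \cite[Theorem 3.2]{Bre73}, the gradient flow of a proper, convex, lower semicontinuous functional exists uniquely for every datum in this closure. It is locally Lipschitz for $s>0$, and $\partial E(V_*(s))\ne\emptyset$ for every $s>0$.

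It remains to show that $\partial E(V)=\emptyset$ for $V=V^0(s)$. We may assume $V\in H^1$, so that $P\in H^1_\loc$ by homogeneity. Let $\zeta=(\eps-|\lambda-sP|)_+$. The shell $\{0<V<\eps\}$ has area of order $\eps$, and $|\nabla V|\ge c$ there because $y\cdot\nabla P=\gamma P$. Thus
\[
\int_X\nabla V\cdot\nabla\zeta=-\int_{\{0<V<\eps\}}|\nabla V|^2\le-c\eps,\qquad\|\zeta\|_1\le C\eps^2,\qquad\|\zeta\|\le C\eps^{3/2},
\]
with constants depending on $s$. The direction $\zeta-V\int_X\zeta$ is admissible and has norm $O(\eps^{3/2})$. The derivative of $E$ in this direction is at most $-c\eps+C\eps^2$. This excludes a subgradient in $L^2$.

(3) Two strong solutions satisfy $\frac12\frac d{ds}\|V-\tilde V\|^2+\|\nabla(V-\tilde V)\|^2\le0$. By \eqref{eq:Nash} and $\|V-\tilde V\|_1\le2$,
\begin{equation}\label{eq:forget}
\|V(s)-\tilde V(s)\|^2\le\min\Big\{\|V(s_0)-\tilde V(s_0)\|^2,\frac C{s-s_0}\Big\}\qquad\text{for }s>s_0.
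\end{equation}
Letting $s_0\to-\infty$ proves uniqueness.

To solve the initial value problem for a datum of finite energy, freeze $b$ on intervals of length $1/i$ and use the autonomous flow. Its energy identity \cite[Theorem 3.6]{Bre73} and the bound $|E_s-E_{s'}|\le C|s-s'|$ control the energy and the $H^1(L^2)$ norm on bounded intervals, uniformly in $i$. The approximations satisfy \eqref{eq:evi} up to an error $C/i$. So they form a Cauchy sequence in $C_\loc(L^2)$, and by lower semicontinuity the limit is a strong solution.

Now start such solutions at the times $-i$. By \eqref{eq:forget} they converge locally uniformly to some $W$. Inequality \eqref{eq:evi} with a fixed $Z$ bounds the integrals of their energies over bounded intervals. By Fatou's lemma, $E_{s_0}(W(s_0))<\infty$ for a.e.\ $s_0$. By \eqref{eq:forget}, $W$ coincides after any such $s_0$ with the strong solution starting from $W(s_0)$.
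\end{proof}

\subsection{Convergence on all time scales}

Consider solutions $u_k$ with masses $m_k\to0$, starting times $t_k\ge0$ and lengths $\rho_k\to0$. Assume that
\[
\tau_k:=m_k\rho_k^{-2-\gamma},\qquad\kappa_k:=\tau_k\rho_k^{-2}\to\kappa\in[0,\infty).
\]
On the dilated surface $\Gamma_k=\rho_k^{-1}\Gamma$ we put
\[
\hat u_k(x,s):=\frac{\rho_k^2}{m_k}u_k(\rho_kx,t_k+\tau_ks),\qquad h_k(x,s):=\rho_k^{-\gamma}h(\rho_kx,t_k+\tau_ks).
\]
The dilated charts identify increasing parts of $X$ with subsets of $\Gamma_k$. They preserve area, and the metric converges locally uniformly to the Euclidean one. We regard functions on $X$ as functions on $\Gamma_k$ by restriction and extension by zero.

We use two properties, both uniform for $s$ in a given interval $[0,S]$:
\begin{equation}\label{eq:P}
\begin{gathered}
h_k\to P+b\quad\text{locally uniformly on }X,\\
\text{for every $\Lambda$ there is $R$ such that }|\{h_k\le\Lambda\}\setminus X_R|\to0.
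\end{gathered}
\end{equation}
Under \eqref{eq:H} they hold with $b=0$. Indeed, near a point $x_j$ with $j\notin J$ the set $\{h\le\Lambda\rho_k^\gamma\}$ has diameter $o(\rho_k)$. In the next proposition we also allow a time-dependent signal, provided that $t_k$ converges and $\gmax(t)$ is Lipschitz. The proof follows the pattern of stability results for convex gradient flows \cite{Att84}.

\begin{proposition}[Convergence of rescaled solutions]\label{P.conv}
Assume \eqref{eq:P}. Let $V$ be a strong solution on an open interval containing $[0,S]$, and let $d_k(s)=\|\hat u_k(s)-V(s)\|_{L^2(\Gamma_k)}$. For $0<s_1\le S$,
\[
\limsup_{k\to\infty}\sup_{s_1\le s\le S}d_k(s)^2\le C\min\Big\{\limsup_{k\to\infty}d_k(0)^2,\ \frac1{\kappa s_1}\Big\},
\]
where $C$ does not depend on $S$, $V$ or the initial data.
\end{proposition}

\begin{proof}
All norms are taken on $\Gamma_k$ or $X$. We write $E_{k,s}(Z)=\int_{\Gamma_k}\frac{\kappa_k}2|\nabla Z|^2+h_kZ$.

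\step1 Let $z\in W^{1,\infty}(0,S;C^1_c(X_R))$ for some $R$, with $z(s)\in\calC$. Put $v=\hat u_k-z$. Let $y_k$ be the quantity $\la Mv,v\ra$, with $M$ transported to $\Gamma_k$, so that $\|v\|^2\le y_k\le C\|v\|^2$. We rescale \eqref{eq:vi2} and use
\[
2\nabla\hat u_k\cdot\nabla v=|\nabla\hat u_k|^2-|\nabla z|^2+|\nabla v|^2.
\]
The last term of \eqref{eq:vi2} becomes
\[
C\kappa_k\rho_k\|\nabla\hat u_k\|\|v\|\le\tfrac14\kappa_k\|\nabla v\|^2+C_z\rho_k(1+y_k).
\]
On $\Gamma$ the support of $z$ has area at most $C_z\rho_k^2$. So the last bound in \eqref{eq:N} and H\"older's inequality give $|\la(M-1)\partial_sz,v\ra|\le C_z\rho_k^{1/2}\|v\|$. A time-dependent $\gmax$ contributes a further term $C\tau_ky_k$. Finally, $\|\nabla v\|^2\ge cy_k^2$ by \eqref{eq:Nash}. Altogether,
\begin{equation}\label{eq:key}
\tfrac12y_k'+c\kappa_ky_k^2+G_k\le\eps_k(1+y_k),\qquad G_k:=\la\partial_sz,v\ra+E_{k,s}(\hat u_k)-E_{k,s}(z),
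\end{equation}
where $\eps_k=C_z(\rho_k^{1/2}+\|\phi_k\|_\infty)$ is bounded. Since $\tau_k\to0$ and $\tau_k/m_k\to\infty$, Lemma~\ref{L.phi} shows that $\eps_k\to0$ in $L^1(0,S)$.

\step2 Take a fixed $z$ that does not depend on $s$. Then $G_k\ge-C_z$. By \eqref{eq:key}, $\|\hat u_k\|$ is bounded on $[0,S]$ whenever $d_k(0)$ is bounded. If $\kappa>0$, the quadratic term bounds it on $[s_1/2,S]$ for arbitrary data. To prove the bound $C/(\kappa s_1)$ we may move the initial time to $s_1/2$. In both cases we may thus assume $\|\hat u_k(s)\|\le L$ on $[0,S]$.

\step3 For general $z$, the functions $G_k$ are now uniformly bounded from below. Fix $s$ such that \eqref{eq:evi} holds, and take a subsequence along which $G_k(s)$ tends to its lower limit, assumed finite. Then $E_{k,s}(\hat u_k)$ is bounded. Along a further subsequence, $\hat u_k(s)\rightharpoonup Z$ in $L^2_\loc(X)$ with $\|Z\|\le L$. Since
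\[
\int_{\Gamma_k\setminus X_R}\hat u_k\le L\,|\{h_k\le\Lambda\}\setminus X_R|^{1/2}+\Lambda^{-1}E_{k,s}(\hat u_k),
\]
property \eqref{eq:P} implies $Z\in\calC$. Moreover, $\liminf E_{k,s}(\hat u_k)\ge E_s(Z)$ and $E_{k,s}(z)\to E_s(z)$. Using \eqref{eq:evi} we obtain
\begin{align*}
\liminf_{k\to\infty}G_k(s)&\ge\la\partial_sz,Z-z\ra-\la\partial_sV,Z-V\ra+E_s(V)-E_s(z)\\
&\ge-(L+\|z\|)\|\partial_s(z-V)\|-\|\partial_sV\|\|z-V\|-\big(E_s(z)-E_s(V)\big)_+.
\end{align*}

\step4 Given $\delta\in(0,1)$, we can choose $z$ such that
\[
\|z-V\|_{H^1(0,S;L^2)}+\int_0^S\big(E_s(z)-E_s(V)\big)_+\,ds\le\delta.
\]
To do so, first average $V$ over short intervals $[s,s+\sigma]$. Jensen's inequality controls the energy, and the time derivative becomes bounded in $L^1(X)\cap L^2(X)$. Then multiply by a spatial cutoff, restore the mass by adding a multiple of a fixed nonnegative bump function, and mollify in $y$. The errors in these last operations tend to zero by dominated convergence.

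By Step 3 and Fatou's lemma, $\limsup\int_0^S(G_k)_-\,ds\le C'\delta$, where $C'$ does not depend on $\delta$. So \eqref{eq:key} gives $y_k'+2c\kappa_ky_k^2\le\beta_k$, with $\beta_k\ge0$ and $\limsup\int_0^S\beta_k\,ds\le2C'\delta$. The function $Y=y_k-\int_0^s\beta_k$ satisfies $Y'\le-2c\kappa_kY_+^2$. Hence
\[
y_k(s)\le\min\Big\{y_k(0),\frac1{2c\kappa_ks}\Big\}+\int_0^S\beta_k\,ds.
\]
Letting $k\to\infty$ and then $\delta\to0$ proves the claim.
\end{proof}

Because the masses agree, convergence in $L^2$ implies convergence in $L^1$. More precisely, for large $k$,
\begin{equation}\label{eq:L1}
\|\hat u_k(s)-V(s)\|_{L^1(\Gamma_k)}\le2|X_R|^{1/2}d_k(s)+CR^{-\gamma}E_s(V(s)).
\end{equation}
We now set
\[
r:=m^{1/(\gamma+4)}.
\]
For a function $V$ on $X$, we write $[V]$ for the function on $\Gamma$ that equals $mr^{-2}V(y/r,j)$ in the chart at $x_j$, $j\in J$, and vanishes elsewhere.

\begin{theorem}[Distribution of mass on all time scales]\label{T.main}
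Assume \eqref{eq:H}. Consider any sequence of solutions of the full system with $m\to0$, and any sequence of times $t$.
\begin{enumerate}
\item If $t/m\to\infty$, $t/r^2\to0$ and $\|u_0\|=O(m)$, then $\|u(t)-Q_t\|_1=o(m)$.
\item If $t/r^2\to s\in(0,\infty)$ and $\|u_0\|=O(m)$, then $\|u(t)-[V_*(s)]\|_1=o(m)$.
\item If $t/r^2\to\infty$, then $\|u(t)-[V_\infty]\|_1=o(m)$ for arbitrary initial data.
\end{enumerate}
The range in (1) is optimal: in cases (2) and (3) we have $\liminf\|u(t)-Q_t\|_1/m>0$.
\end{theorem}

\begin{proof}
\step1 We first rescale $Q_t$; no condition on $\kappa_k$ is needed here. If $t=\tau_ks_k$ with $s_k\to s>0$, then \eqref{eq:Q} becomes
\[
\hat Q_k=\big(\ell_k-(s_k+\rho_k^\gamma\ell_k)h_k\big)_+,
\]
where $\ell_k$ is fixed by the mass. This expression is increasing in $\ell_k$. With a fixed $\ell$ in place of $\ell_k$, it converges in $L^1$ to $(\ell-sP)_+$ by \eqref{eq:P}. Hence $\ell_k\to\lambda(s)$ and $\hat Q_k\to V^0(s)$ in $L^1$. Also $|A_t|=O(\rho_k^2)$.

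\step2 In case (1) we take $\rho_k=(m/t)^{1/(\gamma+2)}$ and starting time $0$. Then $\tau_k=t$ and
\[
\kappa_k=(t/r^2)^{(\gamma+4)/(\gamma+2)}\to0,\qquad\|\hat u_k(0)\|=\rho_k\|u_0\|/m\to0.
\]
Proposition~\ref{P.conv} with $V=V^0(\cdot+\delta)$ gives $\limsup\|\hat u_k(1)-V^0(1+\delta)\|\le C\|V^0(\delta)\|$. We let $\delta\to0$ and conclude by \eqref{eq:L1} and Step 1.

\step3 In case (2) we take $\rho_k=r$, so that $\tau_k=r^2$ and $\kappa_k=1$. The same argument with $V=V_*(\cdot+\delta)$ on $[0,2s]$ proves the convergence. By Step 1 and Lemma~\ref{L.limit}(2),
\[
\|u(t)-Q_t\|_1/m\to\|V_*(s)-V^0(s)\|_1>0.
\]

\step4 In case (3) we take $\rho_k=r$, the starting time $t-Sr^2$, and $V\equiv V_\infty$. Proposition~\ref{P.conv} gives $\limsup d_k(S)^2\le C/S$. The left-hand side does not depend on $S$, so it vanishes, and \eqref{eq:L1} proves the convergence.

Finally, Step 1 with $\rho_k=(m/t)^{1/(\gamma+2)}=o(r)$ gives $|A_t|=o(r^2)$. Thus $\int_{A_t}[V_\infty]=o(m)$, and $\|u(t)-Q_t\|_1/m\to2$.
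\end{proof}

Some condition on the data is natural in (1) and (2), since the mass could be placed at one maximum from the start. The remaining times $t=O(m)$ are covered by \eqref{eq:uq} and \eqref{eq:rep}.

\subsection{Moving signals}\label{Ss.moving}

Let $g\in C^2(\Gamma\times[0,\infty))$ take values in a compact subset of $(0,1)$. Fix $t_0>0$ and assume that the maxima $x_1,\dots,x_n$ of $g(\cdot,t_0)$ are nondegenerate. Then \eqref{eq:H} holds at time $t_0$ with $\gamma=2$, $r=m^{1/6}$ and $P_j(y)=\frac12y\cdot H_jy$. Here and below,
\[
H_j:=-\frac{D^2g(x_j,t_0)}{\gmax(t_0)},\qquad\beta_j:=\frac{\partial_tg(x_j,t_0)}{\gmax(t_0)},\qquad b_j(s):=\max_i(\beta_is)-\beta_js.
\]

\begin{theorem}[Tracking and switching]\label{T.moving}
Let $W$ be the solution from Lemma~\ref{L.limit}(3) for these $P$ and $b$. As $m\to0$, for arbitrary initial data and every $S>0$,
\[
\sup_{|s|\le S}\big\|u(t_0+m^{1/3}s)-[W(s)]\big\|_1=o(m).
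\]
If $\gmax$ is differentiable at $t_0$, which excludes at most countably many times, then $W\equiv V_\infty$.
\end{theorem}

\begin{proof}
In the chart at $x_j$, Taylor's formula gives
\[
\frac{g(y,t_0+\tau)}{\gmax(t_0)}=1-P_j(y)+\beta_j\tau+o(|y|^2+|\tau|).
\]
It follows that $\gmax(t_0+\tau)/\gmax(t_0)=1+\max_i(\beta_i\tau)+o(|\tau|)$. Hence $r^{-2}h(ry,t_0+r^2s)\to P_j(y)+b_j(s)$ locally uniformly. Together with $h(x,t)\ge h(x,t_0)-C|t-t_0|$, this proves \eqref{eq:P} up to a shift in $s$.

We apply Proposition~\ref{P.conv} with $\rho_k=r$ and starting time $t_0-S'r^2$, where $S'>S$. The upper limit of the squared $L^2$ distance on $[-S,S]$ is at most $C/(S'-S)$. Now let $S'\to\infty$ and use \eqref{eq:L1}.

The function $\gmax$ is differentiable at $t_0$ exactly when all $\beta_j$ agree, and then $b=0$. As a maximum of uniformly $C^2$ functions, $\gmax$ is locally semiconvex. It is therefore differentiable outside a countable set.
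\end{proof}

For such signals this identifies the measures $\mu_t$ of \cite[Theorem 2.6]{NRV26}, without the condition on the initial data imposed there.

\section{Examples for the redistribution of mass}\label{S.examples}

\paragraph{Nondegenerate maxima.}
Let $P_j(y)=\frac12y\cdot H_jy$. For $m\ll t\ll m^{1/3}$ the share of the mass at $x_j$ is proportional to
\[
\int_{\R^2}(1-P_j)_+=\pi(\det H_j)^{-1/2},
\]
as predicted by the slow system \cite{NRV26}. If $g\in C^{1,1}$ and $\|u_0\|=O(m)$, then \eqref{eq:uQ} and $|A_t|\le C(m/t)^{1/2}$ also give the rate
\[
\frac{\|u(t)-Q_t\|_1}m=O\Big(\Big(\frac mt\Big)^{1/4}+\Big(\frac{t^3}m\Big)^{1/4}\Big).
\]

For $t\gg m^{1/3}$ the weights are those of $V_\infty$. This profile, whose support consists of ellipses, was found in \cite{FNV26} for the steady states with $D=\infty$. We recall the computation. Let $H_j$ have eigenvalues $a_1,a_2$. In the corresponding coordinates, consider
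\[
V=\frac\lambda{4\sigma}\big(1-\sigma\vartheta_1y_1^2-\sigma\vartheta_2y_2^2\big)_+^2,\qquad\vartheta_1,\vartheta_2>0,\quad\vartheta_1+\vartheta_2=1.
\]
Then $-\Delta V=\lambda-P_j$ on $\{V>0\}$ precisely if $a_i=2\lambda\sigma\vartheta_i(1+2\vartheta_i)$ for $i=1,2$. The ratio $a_1/a_2$ determines $\vartheta_1$ uniquely. Moreover $P_j\ge\lambda$ on $\{V=0\}$. By convexity, these functions, with a common $\lambda$, form the minimizer $V_\infty$. The mass at $x_j$ is
\[
\frac{\pi\lambda^3}3\cdot\frac{\sqrt{\vartheta_1\vartheta_2}\,(3+4\vartheta_1\vartheta_2)}{\det H_j}.
\]
For isotropic maxima the late weights are thus proportional to $(\det H_j)^{-1}$. If there are two isotropic maxima with $H_2=2H_1$, the mass is divided as $(\frac23,\frac13)$ for $m\ll t\ll m^{1/3}$ and as $(\frac45,\frac15)$ for $t\gg m^{1/3}$.

\paragraph{Complete transfer of mass.}
Let $K=\Sigma\cup\{x_0\}$, where $\Sigma$ is a smooth simple closed curve and $x_0\notin\Sigma$. Let $h=d(\cdot,\Sigma)^2$ near $\Sigma$ and $h=d(\cdot,x_0)^3$ near $x_0$, with $h$ smooth and positive elsewhere. Assume $\|u_0\|=O(m)$.

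The function $(\eps-h)_+$ has mass of order $\eps^{3/2}$ near $\Sigma$ and of order $\eps^{5/3}$ near $x_0$. Hence $|A_t|\le C(m/t)^{1/3}$. By \eqref{eq:uQ}, $u(t)/m$ converges to the normalized length measure on $\Sigma$ for $m\ll t\ll m^{2/5}$.

We claim that, in contrast, $u(t)/m\to\delta_{x_0}$ for every fixed $t>0$. By Theorem~\ref{T.relax} it suffices to prove this for $U_m/m$. We use \eqref{eq:vi2} with a bump function $z$ of radius $m^{1/7}$ at $x_0$, and absorb the last term by \eqref{eq:Nash}. This gives
\[
\|\nabla U_m\|^2+\int_\Gamma hU_m\le C\Big(\|\nabla z\|^2+\int_\Gamma hz+m^2\Big)\le Cm^{10/7}.
\]
Let $\ell=m^{1/5}$, and let $B$ be a fixed small ball around $x_0$. Outside $B$ and the strip $\{d(\cdot,\Sigma)\le\ell\}$ we have $h\ge c\ell^2$. Inside the strip we use the one-dimensional Poincar\'e inequality on normal segments of length $4\ell$. We obtain
\[
\int_{\Gamma\setminus B}U_m\le C\ell^{-2}\int_\Gamma hU_m+C\ell^{3/2}\|\nabla U_m\|\le C\big(m^{36/35}+m^{71/70}\big)=o(m).
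\]
So the protein first collects on the curve and later moves entirely to the point.

\begin{thebibliography}{99}
\small
\bibitem{Att84} H. Attouch, \emph{Variational Convergence for Functions and Operators}, Pitman, 1984.
\bibitem{BePi07} I. Ben-Ari and R. G. Pinsky, Spectral analysis of a family of second-order elliptic operators with nonlocal boundary condition indexed by a probability measure, \emph{J. Funct. Anal.} 251 (2007), 122--140.
\bibitem{BeCr81} Ph. B\'enilan and M. G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981, 23--39.
\bibitem{Bre73} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{FNV26} S. Flores Sep\'ulveda, B. Niethammer and J. J. L. Vel\'azquez, On the shape of the positivity region for a free boundary problem describing cell polarization, arXiv:2605.03553 (2026).
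\bibitem{HaMa19} D. Hauer and J. M. Maz\'on, Regularizing effect of homogeneous evolution equations: case homogeneous order zero, arXiv:1901.08691 (2019).
\bibitem{LiMa} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.
\bibitem{LNRV21} A. Logioti, B. Niethammer, M. R\"oger and J. J. L. Vel\'azquez, A parabolic free boundary problem arising in a model of cell polarization, \emph{SIAM J. Math. Anal.} 53 (2021), 1214--1238.
\bibitem{LoPo20} T. Lorenzi and C. Pouchol, Asymptotic analysis of selection-mutation models in the presence of multiple fitness peaks, arXiv:1903.12421 (2019).
\bibitem{MoJE08} Y. Mori, A. Jilkine and L. Edelstein-Keshet, Wave-pinning and cell polarity from a bistable reaction-diffusion system, \emph{Biophys. J.} 94 (2008), 3684--3697.
\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.
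\bibitem{NRV20} B. Niethammer, M. R\"oger and J. J. L. Vel\'azquez, A bulk-surface reaction-diffusion system for cell polarization, \emph{Interfaces Free Bound.} 22 (2020), 85--117.
\bibitem{NRV26} B. Niethammer, M. R\"oger and J. J. L. Vel\'azquez, Localization properties of a free boundary problem for cell polarization, arXiv:2609.20609 (2026).
\bibitem{RaEd17} W.-J. Rappel and L. Edelstein-Keshet, Mechanisms of cell polarization, \emph{Curr. Opin. Syst. Biol.} 3 (2017), 43--53.
\bibitem{RaRo14} A. R\"atz and M. R\"oger, Symmetry breaking in a bulk--surface reaction--diffusion model for signalling networks, \emph{Nonlinearity} 27 (2014), 1805.
\bibitem{Tay} M. E. Taylor, \emph{Partial Differential Equations II}, 2nd ed., Springer, 2011.
\end{thebibliography}
\end{document}
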